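\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic hyperbolicity of very general abelian covers}
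\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a smooth abelian cover of $\PP^n$, or of a very general complete intersection, is algebraically hyperbolic, provided that its branch components are very general and each has degree at least four or divisible by its ramification index. Over $\PP^n$ the answer depends only on the degree of the branch $\QQ$-divisor, except at the critical value $2n$. There the cover is algebraically hyperbolic exactly when its degree is prime to $6$.
\end{abstract}

\subjclass[2020]{14E20, 14J70, 32Q45}
\keywords{Algebraic hyperbolicity, abelian cover, cyclic cover, log variety}

\maketitle

\section{Introduction}

This paper concerns the hyperbolicity of branched covers. A complex projective manifold is \emph{Brody hyperbolic} if it receives no nonconstant holomorphic map from $\CC$. Lang \cite{Lang} conjectured that this holds exactly when all of its positive-dimensional subvarieties are of general type. Demailly \cite{Demailly} showed that Brody hyperbolicity implies the following property, and the converse is expected as well.

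\begin{definition}
A smooth projective variety $X$ with an ample divisor $H$ is \emph{algebraically hyperbolic} if there is an $\varepsilon>0$ such that the geometric genus of each integral curve $C\subset X$ satisfies
\begin{equation}\label{eqn:ah}
2g(C)-2\geq \varepsilon\, H\cdot C.
\end{equation}
\end{definition}

The exact range in which the very general member of a family is algebraically hyperbolic is known in only a few cases. For hypersurfaces, work of Clemens, Ein, Voisin, Coskun--Riedl and Yeong \cite{Clemens,Ein,Voisin,CR,Yeong}, among others, was recently completed by Lou--Zhao \cite{LZ}. Seo \cite{Seo} then did the same for complete intersections. Branched covers are the other standard source of varieties of general type, which leads to the following.

\begin{problem}\label{prob}
Let $X\to\PP^n$ be a smooth abelian cover, branched along very general hypersurfaces of degrees $d_1,\dots,d_q$ with ramification indices $m_1,\dots,m_q$. When is $X$ algebraically hyperbolic?
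\end{problem}

The relevant invariant is the degree
\[
\delta=\sum_{i=1}^q\Big(1-\frac1{m_i}\Big)d_i
\]
of the branch $\QQ$-divisor. The logarithmic genus bound of Chen \cite{Chen} and Pacienza--Rousseau \cite{PR} implies that $2g(C)-2\geq(\delta-2n)H\cdot C$ for curves outside the ramification locus, where $H$ is the pullback of the hyperplane class. Rousseau \cite{Rousseau} proved this inequality for orbifolds, and logarithmic genus bounds were applied to cyclic covers of surfaces in \cite{RR,ANY}. When $\delta=2n$ the inequality excludes rational curves, but says nothing more.

On the analytic side, Liu \cite{Liu} constructed Brody hyperbolic cyclic covers with branch divisors of large degree. Guo--Hou--Xie \cite{GHX} recently obtained sharp degree bounds for the Brody hyperbolicity of almost every hypersurface of large dimension. They also announce an extension of their method to cyclic covers, in a companion paper that we have not seen.

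Our main result solves Problem~\ref{prob} under the assumption
\begin{equation}\label{eqn:star}
\text{for each $i\leq q$, either $m_i$ divides $d_i$ or $d_i\geq4$.}\tag{$*$}
\end{equation}
This holds for every cover given by equations $y_i^{m_i}=F_i(x)$ in a weighted projective space. It is also automatic when $q\leq n$ (Lemma~\ref{lem:covers}), and in particular when the branch divisor is smooth.

\begin{introthm}\label{thm:pn}
Let $n\geq2$ and $q\geq 1$, and let $\pi\colon X\to\PP^n$ be a cover as in Problem~\ref{prob} that satisfies \eqref{eqn:star}. The following are equivalent.
\begin{enumerate}
\item $X$ is algebraically hyperbolic.
\item Every positive-dimensional subvariety of $X$ is of general type.
\item $X$ contains no curve of geometric genus $0$ or $1$.
\item Either $\delta>2n$, or $\delta=2n$ and $\deg\pi$ is prime to $6$.
\end{enumerate}
\end{introthm}

For example, let $F$ be a very general form of degree $2n+1$. Then the hypersurface $y^{2n+1}=F(x_0,\dots,x_n)$ is algebraically hyperbolic if and only if $n\not\equiv1\pmod 3$. We deduce Theorem~\ref{thm:pn} from a classification over any very general complete intersection.

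\begin{introthm}\label{thm:ci}
Let $V\subseteq\PP^N$ be a very general complete intersection of dimension $n\geq2$. Let $X\to V$ be a smooth abelian cover, branched along $q\geq1$ very general hypersurface sections of degrees $d_i$ with ramification indices $m_i$, and assume \eqref{eqn:star}. Write $K_X\equiv aH$. Then each of the conditions {\rm(1)--(3)} above is equivalent to the following.
\begin{enumerate}
\item[($4'$)] Either $a>n-1$, or else $a=n-1$, no $m_i$ is divisible by $3$ or by $4$, and $\sum_{m_i\text{ even}}d_i/m_i\leq1$.
\end{enumerate}
Moreover, $X$ contains a rational curve if and only if $a<n-1$. If $a=n-1$, then \eqref{eqn:ah} holds, for some $\varepsilon>0$, apart from finitely many curves of genus one.
\end{introthm}

The assumption \eqref{eqn:star} is used only to produce curves of low genus, so conditions (4) and ($4'$) remain sufficient without it. We do not classify the covers that violate \eqref{eqn:star}, such as those branched along hyperplane arrangements.

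\subsection{Sketch of proof}
The main point is the critical case $a=n-1$. We map a curve of $X$ to $\PP^N$ and deform it together with the branch divisor. As in \cite{CRY,ATY}, this controls its log normal sheaf by a Lazarsfeld kernel bundle (\S\ref{sec:families}). If the genus of the curve is small compared to its degree, then the scroll construction of \cite{CR} places it on a family of lines of degree at most $2g-2$ (\S\ref{sec:scrolls}).

We then view the curve as a point of a line over its own function field, and bound the height of this point by Yamanoi's theorem on moving targets \cite{Yamanoi} (\S\ref{sec:moving}). The idea of combining a scroll of low degree with a height inequality over a function field is due to Lou--Zhao \cite{LZ}, who applied it to plane sections of a sextic threefold. Here it works because a line that moves meets the branch divisor in more points than the extremal lines do. The remaining curves lie over lines, and we determine in \S\ref{sec:lines} when they can have genus at most one.

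\section{Preliminaries}

We first record the facts that we need on abelian covers. We then study the log normal sheaf of a subvariety, and deduce genus bounds (Proposition~\ref{prop:bounds}) that settle the range $a>n-1$ and produce scrolls when $a=n-1$. We work over $\CC$, and $H$ denotes the hyperplane class or any of its pullbacks.

\begin{setup}\label{setup}
Fix $n\geq2$, $c\geq0$ and $q\geq1$, and put $N=n+c$. Let $S_j=H^0(\PP^N,\OO(j))$ and $B=\bigoplus_{i=1}^{q+c}S_{d_i}$. Let $F=(F_1,\dots,F_{q+c})\in B$ be very general, in the sense that its coefficients are algebraically independent over $\QQ$. The hypersurfaces $D_i=\{F_i=0\}$ form an snc divisor. Put
\[
V=\bigcap_{i>q}D_i,\qquad D=V\cap\bigcup_{i\leq q}D_i,
\]
with $V=\PP^N$ if $c=0$. After lowering $N$, we may assume that $d_i\geq2$ for $i>q$. Let $\pi\colon X\to V$ be a Galois cover with abelian group $G$, branched exactly along $D$, with $X$ smooth and connected. Let $m_i\geq2$ be the ramification index along $V\cap D_i$ for $i\leq q$. Finally, set
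\[
d=\sum_{i=1}^{q+c}d_i,\qquad \kappa=\sum_{i=1}^q\frac{d_i}{m_i},\qquad a=d-N-1-\kappa,
\]
so that $K_X\equiv aH$.
\end{setup}

Note that $F$ lies in every dense constructible subset of $B$ defined over $\overline{\QQ}$.

\subsection{Abelian covers}
For $i\leq q$, let $\sigma_i\in G$ be the monodromy around $V\cap D_i$. It has order $m_i$.

\begin{lemma}\label{lem:covers}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item The $\sigma_i$ generate $G$, and $\sum_{i\leq q}d_i\sigma_i=0$.
\item If $J\subseteq\{1,\dots,q\}$ and the $D_i$ with $i\in J$ have a common point on $V$, then $\bigoplus_{i\in J}\langle\sigma_i\rangle\to G$ is injective.
\item Either $m_i\mid d_i$ for all $i\leq q$, or $m_i\nmid d_i$ for at least $n+1$ values of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lefschetz theorem, $V$ is simply connected and $H_2(V,\ZZ)$ surjects onto $H_2(\PP^N,\ZZ)$. There is an exact sequence
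\[
H_2(V,\ZZ)\to\ZZ^q\to H_1(V\setminus D,\ZZ)\to0,
\]
whose first map is intersection with the components of $D$. Hence $H_1(V\setminus D,\ZZ)=\ZZ^q/(d_1,\dots,d_q)$, which gives (1). Part (2) is the smoothness criterion \cite[Proposition 3.1]{Pardini}: over a smooth base, the local inertia group of a smooth abelian cover is the direct sum of the inertia groups of the branches through the point.

For (3), let $J=\{i\leq q: m_i\nmid d_i\}$. Then $\sum_{i\in J}d_i\sigma_i=0$ and no term is zero. If $1\leq|J|\leq n$, the corresponding $D_i$ meet on $V$, contradicting (2).
\end{proof}

Let $\ell\subset V$ be a line not contained in $D$. For $y\in\ell\cap D$ and $i\leq q$, let $t_{i,y}$ be the order of $F_i|_\ell$ at $y$. The monodromy around $y$ is $\sum_it_{i,y}\sigma_i$. By Lemma~\ref{lem:covers}(2), its order is
\[
r_y=\lcm_{i\leq q}\frac{m_i}{\gcd(m_i,t_{i,y})}.
\]
Riemann--Hurwitz then gives, for each component $C$ of $\pi^{-1}(\ell)$,
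\begin{equation}\label{eqn:RH}
2g(C)-2=\chi(\ell)\,H\cdot C,\qquad\text{where}\quad \chi(\ell)=-2+\sum_{y\in\ell\cap D}\Big(1-\frac1{r_y}\Big).
\end{equation}

\subsection{Log normal sheaves in families}\label{sec:families}
Let $W$ be a smooth projective variety of dimension $k\geq1$, and let $f\colon W\to\PP^N$ be generically finite onto its image. Put
\[
I=\{i: f(W)\subset D_i\},\qquad D_I=\bigcap_{i\in I}D_i,\qquad D'=D_I\cap\bigcup_{i\notin I}D_i,
\]
where $D_\emptyset=\PP^N$. Assume that the reduced divisor $E=f^{-1}(D')$ is snc. The \emph{log normal sheaf} $\cN$ of $f$ is defined by the exact sequence
\[
0\to T_W(-\log E)\to f^*T_{D_I}(-\log D')\to\cN\to0.
\]
Since $K_{D_I}+D'=(d-N-1)H$, we have
\begin{equation}\label{eqn:det}
\rho:=\rank\cN=N-|I|-k,\qquad \det\cN=K_W+E-(d-N-1)H.
\end{equation}

The \emph{Lazarsfeld kernel bundle} $M$ is the kernel of the evaluation map $S_1\otimes\OO_{\PP^N}\to\OO_{\PP^N}(1)$. Its twist $M(1)$ is a quotient of $\bigwedge^2S_1\otimes\OO_{\PP^N}$, and so is globally generated. The next proposition is a logarithmic form of the method of \cite{Clemens,Ein,Voisin}. For curves not contained in the boundary, it is proved in \cite{CRY} for one boundary component and in \cite{ATY} for two. We need it for all strata and any number of components, so we give a proof.

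\begin{proposition}[cf.\ \cite{PR,CRY,ATY}]\label{prop:generation}
For some $u,v\geq0$, there is a generically surjective map $\OO_W^{\oplus u}\oplus f^*M^{\oplus v}\to\cN$.
\end{proposition}

\begin{proof}
Let $\cD_i\subset\PP^N\times B$ be the universal hypersurfaces, which form an snc divisor. Define $\cD_I$ and $\cD'$ as above, and let $\cT=T_{\cD_I}(-\log\cD')$.

We first show that $\cN$ is a quotient of the pullback of $\cT$ to $W$. The data $(W,f,E)$ are defined over a finitely generated $\overline{\QQ}$-algebra $R\subset\CC$ containing the coefficients of $F$. These coefficients are algebraically independent, so $\operatorname{Spec}R$ dominates $B$. After localizing $R$ and extending scalars to $\CC$, we obtain
\begin{itemize}
\item a smooth morphism $T\to B$ and a point $t\in T$ over $F$;
\item a smooth projective family $\cW\to T$ with a relative snc divisor $\cE$;
\item a morphism $\Phi\colon\cW\to\cD_I$ over $B$ such that $\Phi^{-1}(\cD')$ has support $\cE$.
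\end{itemize}
The fiber of these data over $t$ is $(W,f,E)$. Replacing $T$ by a smooth subvariety through $t$, we may assume that $T\to B$ is \'etale. The log differential of $\Phi$ gives a commutative diagram with exact rows
\[
\xymatrix@C=1.4em{
0\ar[r]&T_W(-\log E)\ar[r]\ar[d]&T_{\cW}(-\log\cE)|_W\ar[r]\ar[d]&B\otimes\OO_W\ar[r]\ar@{=}[d]&0\\
0\ar[r]&f^*T_{D_I}(-\log D')\ar[r]&\Phi^*\cT|_W\ar[r]&B\otimes\OO_W\ar[r]&0.
}
\]
By the snake lemma, $\cN$ is the cokernel of the middle arrow.

It remains to generate $\cT$ away from $\cD'$. Consider the following vector fields on $\PP^N\times B$:
\begin{enumerate}
\item[(i)] the global fields given by the diagonal action of $GL(N+1)$;
\item[(ii)] the global fields given by rescaling one of the equations;
\item[(iii)] the local sections of the images of the multiplication maps $M\otimes S_{d_i-1}\to S_{d_i}\otimes\OO\subset B\otimes\OO$.
\end{enumerate}
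At $p\in\PP^N$, the image in (iii) is the space of all forms of degree $d_i$ vanishing at $p$. Hence all these fields are tangent to every $\cD_j$, and they define a map $\OO^{\oplus u}\oplus M^{\oplus v}\to\cT$.

Let $p\in D_I\setminus D'$. At $(p,F)$, the fields (i) surject onto $T_p\PP^N$. The tangent vectors to $\cD_I$ that project to zero in $T_p\PP^N$ are the tuples $(P_i)\in B$ with $P_i(p)=0$ for $i\in I$. These are spanned by (ii) and (iii), because $F_i(p)\neq0$ for $i\notin I$.
\end{proof}

\subsection{Genus bounds and scrolls}\label{sec:scrolls}

\begin{definition}[cf.\ \cite{CR}]
Let $f\colon Y\to\PP^N$ be a nonconstant map from a smooth projective curve. A \emph{scroll} over $f$ is a rank two quotient bundle $S_1\otimes\OO_Y\to\cU$ through which $S_1\otimes\OO_Y\to f^*\OO(1)$ factors. Its \emph{degree} is $h=\deg\cU$.
\end{definition}

Thus a scroll is a family of lines $\ell_y\ni f(y)$ parametrized by $Y$, and $h$ is its Pl\"ucker degree. In particular $h\geq0$, with equality only if $\ell_y$ is constant.

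\begin{proposition}\label{prop:bounds}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item If $a\geq n-1$, every subvariety of $X$ of dimension at least two is of general type.
\item Every integral curve $C\subset X$ satisfies $2g(C)-2\geq(a-n+1)H\cdot C$.
\item Suppose that $a=n-1$ and $2g(C)-2<H\cdot C$. Let $f\colon Y\to V$ be the map induced on the normalization of $C$. Then $f(Y)\not\subset D$, and there is a scroll over $f$ of degree at most $2g(C)-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a resolution of a $k$-dimensional subvariety of $X$, chosen so that the induced map $f\colon W\to\PP^N$ is as in \S\ref{sec:families}. The set $I$ contains every $i>q$. Hence $\rho\leq n-k$, with equality if and only if $f(W)\not\subset D$. For $i\notin I$ the divisor $f^*D_i$ is divisible by $m_i$, so
\begin{equation}\label{eqn:E}
E\leq\sum_{i\notin I}\frac1{m_i}f^*D_i.
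\end{equation}
By \eqref{eqn:det}, the class $K_W-aH-\det\cN=\kappa H-E$ is therefore $\QQ$-effective.

By Proposition~\ref{prop:generation}, the sheaf $\cN(H)$ is generically generated by global sections. Taking the wedge product of $\rho$ of them shows that $\det\cN+\rho H$ is effective. Hence $K_W-(a-n+k)H$ is $\QQ$-effective. This proves (1) and (2).

For (3), write $g=g(C)$ and $e=H\cdot C$. We have shown that
\begin{equation}\label{eqn:two-terms}
2g-2\geq(n-1-\rho)e+(\deg\cN+\rho e),
\end{equation}
and that both terms on the right are nonnegative. Since $2g-2<e$, we get $\rho=n-1\geq1$. In particular $f(Y)\not\subset D$.

Order the summands in Proposition~\ref{prop:generation}. Let $\cN_j$ be the saturation, in $\cN$ modulo its torsion, of the image of the first $j$ summands. Each nonzero $\cN_j/\cN_{j-1}$ contains a subsheaf $Q_j$ of full rank that is a quotient of $\OO_Y$ or of $f^*M$. So \eqref{eqn:two-terms} gives
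\[
e>2g-2\geq\sum_j(\deg Q_j+e\rank Q_j).
\]
The bundle $f^*M$ has degree $-e$, and its subsheaves have nonpositive degree because it lies in a trivial bundle. Thus its quotients have degree at least $-e$. It follows that every term of the sum is nonnegative, and is at least $e$ unless $Q_j$ is a rank one quotient of $f^*M$. Hence there is a line bundle quotient $f^*M\to Q$ with $\deg Q+e\leq2g-2$. The quotient of $S_1\otimes\OO_Y$ by the kernel of this map is an extension of $f^*\OO(1)$ by $Q$. It is a scroll of degree $\deg Q+e$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pn} and \ref{thm:ci}}

We keep the notation of Setup~\ref{setup}. In \S\ref{sec:lines} we decide when $X$ has a curve of genus at most one lying over a line. In \S\ref{sec:moving} we show that, when $a=n-1$, every curve not lying over a line satisfies \eqref{eqn:ah}. We combine the two in \S\ref{sec:conclusion}.

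\subsection{Curves over lines}\label{sec:lines}
This subsection establishes the following.

\begin{proposition}\label{prop:lines}
Consider the lines $\ell\subset V$ that are not contained in $D$.
\begin{enumerate}
\item Suppose that $a=n-1$. Then $\chi(\ell)\geq0$, with equality for at most finitely many $\ell$. If {\rm($4'$)} holds, equality never occurs.
\item Suppose that $m_i\mid d_i$ for all $i\leq q$. If $a<n-1$, there is a line with $\chi(\ell)<0$. If $a=n-1$ and {\rm($4'$)} fails, there is a line with $\chi(\ell)=0$.
\end{enumerate}
\end{proposition}

We begin with two lemmas on lines that meet $D$ in exactly $b$ points. The expected dimension of the family of such lines in $V$ is
\begin{equation}\label{eqn:expected}
\lambda(b):=2N-2-(d+c-b)=(b-\kappa-2)+(n-1-a).
\end{equation}

\begin{lemma}\label{lem:dimension}
The lines $\ell\subset V$ with $|\ell\cap D|=b$ form a family of dimension at most $\lambda(b)$. In particular there are none if $\lambda(b)<0$.
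\end{lemma}

\begin{proof}
For a fixed line $\ell\subset \PP^N$, restriction maps $B$ onto $\bigoplus_iH^0(\ell,\OO(d_i))$, which has dimension $d+q+c$. Consider the tuples whose last $c$ entries vanish, and whose first $q$ entries are nonzero with $b$ distinct zeros in all. They form a set of dimension at most $b+q$. So the incidence correspondence in $\mathbb{G}(1,N)\times B$ has dimension at most $\dim B+\lambda(b)$. It is defined over $\QQ$, and the bound on its fiber over $F$ follows.
\end{proof}

\begin{lemma}\label{lem:existence}
For each $i\leq q$, choose a partition of $d_i$. Let $b$ be the total number of parts, and assume that $\lambda(b)\geq0$. Then $V$ contains a line meeting $D$ in $b$ points, each on only one component of $D$, with multiplicities given by the chosen partitions.
\end{lemma}

\begin{proof}
Write $d_i=\sum_{j\in J_i}t_j$, where $\{1,\dots,b\}$ is the disjoint union of the $J_i$. Let $\ell=\{x_2=\dots=x_N=0\}$, with coordinate $s=x_1/x_0$. Consider the tuples
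\begin{equation}\label{eqn:tuples}
\varphi+x_2\Gamma_2+\dots+x_N\Gamma_N\in B.
\end{equation}
Here the $\Gamma_r$ are arbitrary elements of $\bigoplus_i S_{d_i-1}$. The tuple $\varphi$ consists of binary forms in $x_0,x_1$, with $\varphi_i=0$ for $i>q$ and
\[
\varphi_i=\beta_i\prod_{j\in J_i}(x_1-s_jx_0)^{t_j}\qquad(i\leq q),
\]
where the $\beta_i$ are nonzero and $s_1,\dots,s_b$ are distinct. It suffices to show that the $GL(N+1)$-translates of the tuples \eqref{eqn:tuples} are dense in $B$. We do so by finding a point where their parametrization has surjective differential.

Varying the $\Gamma_r$ produces all tuples that vanish on $\ell$. Modulo these, varying $\beta_i$ and the $s_j$ with $j\in J_i$ produces, in the $i$th entry, all multiples of $Z_i=\prod_{j\in J_i}(s-s_j)^{t_j-1}$ of degree at most $d_i$. Put $Z=\prod_{i\leq q}Z_i$. By the Chinese remainder theorem, the quotient of $B$ by all these directions is
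\[
Q=\bigoplus_{i>q}\CC[s]_{\leq d_i}\ \oplus\ \CC[s]/(Z).
\]
Its dimension is $\mu=d+c-b$, which is at most $2(N-1)$ by \eqref{eqn:expected}. The infinitesimal substitutions $x_r\mapsto x_r+\epsilon x_0$ and $x_r\mapsto x_r+\epsilon x_1$ produce the classes of $\Gamma_r$ and $s\Gamma_r$ in $Q$. Since $\deg Z_i\leq d_i-1$, the class of $\Gamma_r$ can be any element of
\[
Q'=\bigoplus_{i>q}\CC[s]_{\leq d_i-1}\ \oplus\ \CC[s]/(Z).
\]
We must therefore find $\lceil\mu/2\rceil$ elements $\Gamma\in Q'$ such that the $\Gamma$ and $s\Gamma$ span $Q$.

List the monomial basis $v_1,\dots,v_\mu$ of $Q$ one summand at a time, in increasing degree, with $\CC[s]/(Z)$ last. Put $v_{\mu+1}=0$. Call an odd index $j\leq\mu$ \emph{special} if $v_j$ is the last monomial of a summand $\CC[s]_{\leq d_i}$. For each odd $j\leq \mu$ that is not special, take $\Gamma=v_j$. This puts $v_j$ and $v_{j+1}$ in the span. For each special $j$, take $\Gamma=v_{j-1}+v_{j+1}$, so that $s\Gamma=v_j+sv_{j+1}$.

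Each summand $\CC[s]_{\leq d_i}$ has dimension at least three. So if $j$ is special, then neither $j-2$ nor $j+2$ is. Hence $v_{j-1}$ is in the span, and therefore so is $v_{j+1}$. The element $sv_{j+1}$ is either $v_{j+2}$ or a multiple of $v_{j+1}$, so $v_j$ is in the span as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
For (1), let $b=|\ell\cap D|$. By Lemma~\ref{lem:dimension} we have $b\geq\kappa+2$, with equality for at most finitely many lines. Since $\sum_{y}\sum_{i}t_{i,y}/m_i=\kappa$, we can write
\[
\chi(\ell)=(b-\kappa-2)+\sum_{y\in\ell\cap D}\Big(\sum_{i\leq q}\frac{t_{i,y}}{m_i}-\frac1{r_y}\Big).
\]
Whenever $t_{i,y}>0$, we have $1/r_y\leq\gcd(m_i,t_{i,y})/m_i\leq t_{i,y}/m_i$. So every term is nonnegative. If $\chi(\ell)=0$, then $b=\kappa+2$, and each $y$ lies on a single component $V\cap D_i$ and satisfies $t_{i,y}=m_i/r_y$.

The equation $\chi(\ell)=0$ also forces the orders $r_y>1$ to be
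\[
(3,3,3),\qquad(2,3,6),\qquad(2,4,4)\qquad\text{or}\qquad(2,2,2,2).
\]
In the first three cases, some $m_i$ is divisible by $3$ or $4$. In the last case, each of the four points contributes $1/2$ to $\sum_{m_i\text{ even}}d_i/m_i$, so this sum is at least $2$. In all cases ($4'$) fails.

For (2), start with the partition of each $d_i$ into parts equal to $m_i$. There are $\kappa$ parts in all, and each corresponds to a point with $r_y=1$. If $a<n-1$, then $a\leq n-2$ because $a$ is an integer, so $\lambda(\kappa+1)\geq0$. Replace one part $m_1$ by the two parts $1$ and $m_1-1$. Lemma~\ref{lem:existence} gives a line with $\chi(\ell)=-2/m_1$.

If $a=n-1$, then $\lambda(\kappa+2)=0$. When ($4'$) fails, at least one of the following changes is available, and each adds two parts.
\begin{itemize}
\item If $3\mid m_i$, replace one part $m_i$ by $m_i/3,\ m_i/3,\ m_i/3$.
\item If $4\mid m_i$, replace one part $m_i$ by $m_i/2,\ m_i/4,\ m_i/4$.
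\item If there are at least two even parts, split two of them into halves.
\end{itemize}
Lemma~\ref{lem:existence} gives a line whose orders $r_y>1$ are $(3,3,3)$, $(2,4,4)$ or $(2,2,2,2)$, respectively. It has $\chi(\ell)=0$.
\end{proof}

\subsection{Moving lines}\label{sec:moving}
We now turn to the main step.

\begin{proposition}\label{prop:moving}
Suppose that $a=n-1$. There is an $\varepsilon>0$, depending only on $d$, such that \eqref{eqn:ah} holds for every integral curve $C\subset X$ whose image in $V$ is not a line.
\end{proposition}

We use Yamanoi's truncated second main theorem for algebraic moving targets. The statement below is the case of \cite[Theorem 2]{Yamanoi} in which $\varepsilon=1/2$ and the targets are defined on the curve itself.

\begin{theorem}[Yamanoi]\label{thm:yamanoi}
For each $b\geq3$ there is a constant $C_b$ with the following property. If $z,\alpha_1,\dots,\alpha_b$ are distinct rational functions on a smooth projective curve $Y'$, then
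\[
\Big(b-\frac52\Big)\deg z\leq\sum_{j=1}^b\big|\{w\in Y': z(w)=\alpha_j(w)\}\big|+C_b\Big(\max_j\deg\alpha_j+g(Y')+1\Big).
\]
\end{theorem}

The next lemma transfers this inequality to a scroll. Its first part is the degree estimate used in \cite{CR}.

\begin{lemma}\label{lem:height}
Let $f\colon Y\to V$ be a nonconstant map from a smooth projective curve of genus $g$, with $f(Y)\not\subset D$ and $\deg f^*H=e$. Let $(\ell_y)_{y\in Y}$ be a scroll over $f$ of degree $h\geq1$.
\begin{enumerate}
\item If the general $\ell_y$ is not contained in $V$, then $e\leq dh$.
\item If the general $\ell_y$ lies in $V$ and meets $D$ in $b\geq3$ points, then
\[
\Big(b-\frac52\Big)e\leq|f^{-1}(D)|+A(g+h),
\]
where $A>0$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $P$ be one of the $F_i$ with $i>q$ that does not vanish identically on the general $\ell_y$. In case (2), let $P=F_1\cdots F_q$. In both cases $\deg P\leq d$, and we fix $y_0\in Y$ with $P|_{\ell_{y_0}}\neq0$. Choose general coordinates $x_0,\dots,x_N$. Then $x_0$ and $x_1$ have no common zero on $f(Y)\cup\ell_{y_0}$, and $P$ does not vanish at the point $\ell_{y_0}\cap\{x_0=0\}$. In particular, $z=f^*(x_1/x_0)$ has degree $e$.

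Let $\cU$ be the rank two bundle defining the scroll. View the $x_j$ as sections of $\cU$, and define sections of $\det\cU$ by
\[
\Delta=x_0\wedge x_1\neq0,\qquad \xi_j=x_j\wedge x_1,\qquad \eta_j=x_0\wedge x_j.
\]
Cramer's rule gives $\Delta x_j=\xi_jx_0+\eta_jx_1$. So if $\Delta(y)\neq0$, then $s\mapsto[\xi_j(y)+s\eta_j(y)]_j$ parametrizes $\ell_y$ by the coordinate $s=x_1/x_0$. The polynomial
\[
\Psi(s)=P(\xi_0+s\eta_0,\dots,\xi_N+s\eta_N)
\]
has coefficients in $H^0(Y,(\det\cU)^{\otimes\deg P})$. Its leading coefficient $\gamma=P(\eta_0,\dots,\eta_N)$ does not vanish at $y_0$, and so has at most $dh$ zeros counted with multiplicity.

Let $\tau\colon Y'\to Y$ be the Galois cover given by the splitting field of $\Psi/\gamma$, and let $\nu\leq d!$ be its degree. The distinct roots $\alpha_j$ of $\Psi$ are rational functions on $Y'$. Each $\tau^*\gamma\cdot\alpha_j$ is locally integral over $\OO_Y$, and hence regular. Therefore
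\begin{equation}\label{eqn:roots}
\deg\alpha_j\leq\nu dh.
\end{equation}
In case (1) the form $P$ vanishes on $f(Y)$, so $\tau^*z$ is one of the roots. It has degree $\nu e$, and (1) follows from \eqref{eqn:roots}.

In case (2) there are exactly $b\leq d$ distinct roots, and $\tau^*z$ is not among them because $f(Y)\not\subset D$. Let $\Sigma\subset Y'$ be the set of points at which two of the $\alpha_j$ take the same value in $\PP^1$. By \eqref{eqn:roots},
\[
|\Sigma|\leq\binom b2\cdot2\nu dh\leq\nu d^3h.
\]
A nontrivial element of the Galois group sends some root to a different root. If it fixes $w\in Y'$, then these two roots agree at $w$. Thus $\tau$ is unramified outside $\Sigma$, and Riemann--Hurwitz gives
\begin{equation}\label{eqn:genus-cover}
g(Y')\leq\nu g+\nu^2d^3h.
\end{equation}

Suppose that $\tau^*z(w)=\alpha_j(w)$ and that $y=\tau(w)$ is not a zero of $\Delta\gamma$. Then $z(y)$ is finite and is a root of $\Psi$ at $y$, so $f(y)\in D$. The section $\Delta\gamma$ has at most $(d+1)h$ zeros. Moreover, outside $\Sigma$ the function $\tau^*z$ agrees with at most one $\alpha_j$ at any point. Hence
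\begin{equation}\label{eqn:count}
\sum_{j=1}^b\big|\{w:\tau^*z(w)=\alpha_j(w)\}\big|\leq\nu\,|f^{-1}(D)|+\nu(d+1)h+\nu d^4h.
\end{equation}
Apply Theorem~\ref{thm:yamanoi} to $\tau^*z,\alpha_1,\dots,\alpha_b$, substitute \eqref{eqn:roots}, \eqref{eqn:genus-cover} and \eqref{eqn:count}, and divide by $\nu$. Since $h\geq1$, $b\leq d$ and $\nu\leq d!$, this gives (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moving}]
Let $f\colon Y\to V$ be the map induced on the normalization of $C$, and write $g=g(C)$ and $e=H\cdot C$. We may assume that $2g-2<e$. By Proposition~\ref{prop:bounds}(3), we have $f(Y)\not\subset D$, and there is a scroll over $f$ of degree $h\leq2g-2$. Since $f(Y)$ is not a line, $h\geq1$. It follows that $g\geq2$, and so
\[
g+h\leq2(2g-2).
\]

If the general line of the scroll is not contained in $V$, then Lemma~\ref{lem:height}(1) gives $e\leq d(2g-2)$.

Otherwise, the scroll is a one-dimensional family of lines in $V$. Its general member is not contained in $D$, and so meets $D$ in a finite number $b$ of points. Lemma~\ref{lem:dimension} gives $\lambda(b)\geq1$, that is, $b\geq\kappa+3$. On the other hand, $|f^{-1}(D)|\leq\kappa e$ by \eqref{eqn:E}. Lemma~\ref{lem:height}(2) now gives
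\[
\Big(\kappa+\frac12\Big)e\leq\kappa e+2A(2g-2),
\]
so $e\leq4A(2g-2)$. We may therefore take $\varepsilon=\min\{1/d,\,1/(4A)\}$.
\end{proof}

\subsection{Conclusion of the proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
If $a>n-1$, then $X$ is algebraically hyperbolic by Proposition~\ref{prop:bounds}(2).

Suppose that $a=n-1$. By Propositions~\ref{prop:bounds}(3) and \ref{prop:moving}, inequality \eqref{eqn:ah} holds with a fixed $\varepsilon$ for all curves $C$, except possibly the components of $\pi^{-1}(\ell)$ for lines $\ell\subset V$ not contained in $D$. Such a component has $H\cdot C\leq\deg\pi$. If its genus is at least two, it therefore satisfies \eqref{eqn:ah} with $\varepsilon=2/\deg\pi$. By \eqref{eqn:RH} and Proposition~\ref{prop:lines}(1), the remaining components have genus one and are finite in number, and there are none if ($4'$) holds.

This proves the last assertion of the theorem, and shows that ($4'$) implies (1). Together with Proposition~\ref{prop:bounds}(1), it shows that ($4'$) implies (2). Each of (1) and (2) implies (3). Also, $X$ contains no rational curve when $a\geq n-1$, by Proposition~\ref{prop:bounds}(2). None of this has used \eqref{eqn:star}.

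Now suppose that ($4'$) fails, so that $a\leq n-1$. We claim that $m_i\mid d_i$ for all $i\leq q$. If not, Lemma~\ref{lem:covers}(3) and \eqref{eqn:star} give $n+1$ indices $i\leq q$ with $d_i\geq4$. Then
\[
a=\sum_{i>q}d_i-N-1+\sum_{i\leq q}\Big(1-\frac1{m_i}\Big)d_i\geq c-N-1+2(n+1)=n+1,
\]
a contradiction. So Proposition~\ref{prop:lines}(2) applies. By \eqref{eqn:RH}, the variety $X$ contains a rational curve if $a<n-1$, and a curve of genus one if $a=n-1$. In particular (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pn}]
Here $a=\delta-n-1$, so it is enough to compare (4) and ($4'$) when $\delta=2n$. By Lemma~\ref{lem:covers}(1), $\deg\pi$ is prime to $6$ if and only if every $m_i$ is. Thus (4) implies ($4'$).

Conversely, since $a=n-1$, the argument above shows that $m_i\mid d_i$ for all $i$. Then
\[
2n=\sum_{i=1}^q(m_i-1)\frac{d_i}{m_i}\equiv\sum_{m_i\text{ even}}\frac{d_i}{m_i}\pmod 2.
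\]
If ($4'$) holds, the last sum is even and at most one, so no $m_i$ is even. No $m_i$ is divisible by $3$ either, and (4) follows.
\end{proof}

\end{document}
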